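\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[description]{font=\normalfont\scshape}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tp}{tp}
\renewcommand{\phi}{\varphi}
\newcommand{\equivls}{\equiv^{\mathrm{Ls}}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

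\title{Kim-independence in positive logic without thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobrowolski and Kamsma developed Kim-independence for NSOP$_1$ positive theories that are thick. We remove the thickness hypothesis. In every NSOP$_1$ positive theory $T$, Kim-independence over $|T|^+$-saturated existentially closed models satisfies symmetry, extension, the strong independence theorem, transitivity, local character and Kim's lemma. A Kim-Pillay style theorem then characterises NSOP$_1$ among all positive theories. The amount of saturation is optimal: for each regular $\mu$ there is a stable positive theory of size $\mu$ with a $\mu$-saturated existentially closed model over which no independence relation of this kind exists. If forking satisfies the existence axiom, we extend the theory to arbitrary base sets, again without thickness. This answers a question of Dobrowolski and Kamsma.
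\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Kim and Pillay showed that simple theories can be recognised by the presence of a well-behaved independence relation \cite{KP97}. The same is true of the larger class of NSOP$_1$ theories. Chernikov and Ramsey proved that such a relation rules out SOP$_1$ \cite{CR16}, and Kaplan and Ramsey found the relation, Kim-independence, in every NSOP$_1$ theory \cite{KR20}. Local character and transitivity followed in \cite{KRS19, KR21}. These results are stated over models. Under the existence axiom for forking they were extended to arbitrary sets in \cite{DKR22, CKR23} and to hyperimaginaries in \cite{Bos22}. That axiom can fail in an NSOP$_1$ theory \cite{Mut24}.

Positive logic \cite{Ben03a} keeps compactness but does not assume that formulas can be negated. Haykazyan and Kirby defined SOP$_1$ in this setting and proved the analogue of the Chernikov-Ramsey criterion \cite{HK21}. The closest work to ours is that of Dobrowolski and Kamsma \cite{DK22} (see also \cite{DK24}). They constructed Kim-independence over existentially closed (e.c.) models and proved a Kim-Pillay style theorem, provided that the theory is \emph{thick}, that is, indiscernibility of a sequence is a type-definable condition. Kamsma later proved a canonicity theorem for NSOP$_1$-like independence relations in a more general categorical framework \cite{Kam21}. There the relation is assumed to be given.

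For simple theories, Ben-Yaacov showed that much of the theory survives without thickness \cite{Ben03b}, although it is smoother with it \cite{Ben03c}. In this paper we determine what survives for NSOP$_1$ theories.

\textbf{Main results.} Let $T$ be any positive theory.
\begin{enumerate}[label=(\Alph*)]
\item $T$ is NSOP$_1$ if and only if there is an invariant relation over its $|T|^+$-saturated e.c.\ models with finite character, existence, monotonicity, symmetry, local character, the independence theorem, extension and transitivity (Theorem \ref{thm:kp}). This relation is unique. It also satisfies the strong independence theorem (Theorem \ref{thm:it}) and Kim's lemma (Theorem \ref{thm:kim}), and it is type-definable once the types of its two sides are fixed (Proposition \ref{prop:closed}).
\item If $T$ is NSOP$_1$ and satisfies the existence axiom for forking, the relation extends to all base sets and retains the listed axioms, the strong independence theorem and Kim's lemma (Theorem \ref{thm:sets}). This answers \cite[Question 10.21]{DK22}, which was posed for thick theories.
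\item One cannot replace $|T|^+$ by $|T|$ in (A), even when $T$ is countable and stable (Theorem \ref{thm:example}). In particular \cite[Theorem 9.1]{DK22} becomes false if the word ``thick'' is simply deleted.
\end{enumerate}
For thick $T$ our relation agrees with that of \cite{DK22} wherever both are defined. We do not reprove their results over unsaturated models of thick theories that fail the existence axiom.

\textbf{Challenges.} The construction in \cite{DK22} starts from global Lascar-invariant types, which are obtained from thickness. Without it we have no Morley sequences to start from. We therefore reverse the usual order: symmetry comes first, then extension and the independence theorem, and Kim's lemma comes last.

Two observations make this possible. First, the complement of a formula is a union of at most $|T|$ formulas, while a type over a $|T|^+$-saturated model determines a $|T|^+$-complete filter on that model. This gives a weak form of coheirs, which is enough to prove symmetry for partial types. Second, amalgamation of partial types forces independence to be a closed condition on complete types. Compactness then becomes available. We use no modelling theorem for indiscernible trees and no large cardinals.

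\textbf{Overview.} Section \ref{sec:prelim} fixes notation and reformulates NSOP$_1$, and Section \ref{sec:coheirs} introduces weak coheirs. Sections \ref{sec:symmetry} to \ref{sec:transitivity} establish the properties of Kim-independence over saturated models. Statement (A) is completed in Section \ref{sec:kp}, (B) is proved in Section \ref{sec:sets} and (C) in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
We use the framework of \cite[Section 2]{DK22}; see \cite{Kam25} for an introduction. Thus $T$ is a positive theory with the joint embedding property and $\MM$ is its monster model. Formulas are positive existential, types are maximal, and tuples may be infinite. Until Section \ref{sec:example} a \emph{model} is a small e.c.\ submodel of $\MM$. The cardinal $|T|$ is the size of the signature plus $\aleph_0$.

A set is \emph{tiny} if its size is at most $|T|$. We abbreviate ``$|T|^+$-saturated'' to \emph{saturated}. So a saturated model realises every consistent tiny set of formulas over it. Unless stated otherwise, $M$ and $N$ denote saturated models. We call $\Sigma(x,y)$ \emph{consistent along} $(b_i)_i$ if $\bigcup_i \Sigma(x,b_i)$ is consistent.

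An \emph{obstruction} of a formula $\theta$ is a formula that is inconsistent with $\theta$ and uses only free variables and parameters of $\theta$. A formula has at most $|T|$ obstructions. None of the following standard facts needs thickness \cite{Ben03a, Ben03b, Kam25}.

\begin{fact}\label{fact:basic}
\leavevmode
\begin{enumerate}
\item A tuple that fails $\theta$ satisfies an obstruction of $\theta$.
\item Finitely satisfiable small sets of formulas are realised in $\MM$. In particular, infinite indiscernible sequences can be stretched to any order type.
\item From any sequence of $\mu$-tuples of length $\beth_{(2^{|T|+|A|+\mu})^+}$ one can \emph{extract} an infinite $A$-indiscernible sequence, each of whose finite subsequences has the type over $A$ of a subsequence of the original one.
\item If $\nu = \nu^{|T|}$ is infinite, every subset of size at most $\nu$ of a saturated model, or of $\MM$, lies in a saturated submodel of size at most $\nu$. The union of a chain of saturated models of cofinality greater than $|T|$ is saturated.
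\item The finest bounded $A$-invariant equivalence relation $\equivls_A$ is generated by the pairs that lie on an $A$-indiscernible sequence. The number of its classes, the \emph{Lascar strong types}, has a bound depending only on $|T|$, $|A|$ and the length of the tuples. If $b \equivls_A b'$ then for every $a$ there is $a'$ with $ab \equivls_A a'b'$.
\end{enumerate}
\end{fact}

A \emph{long} sequence is one that is long enough for a subsequent extraction or use of the pigeonhole principle. The necessary length will only depend on cardinalities that are known beforehand.

\begin{definition}[{\cite{HK21}}]
A formula $\phi(x,y)$ has \emph{SOP$_1$} if there are a formula $\psi(y,y')$, inconsistent with $\exists x(\phi(x,y) \wedge \phi(x,y'))$, and tuples $(e_\eta)_{\eta \in 2^{<\omega}}$ such that $\phi$ is consistent along each branch and $\models \psi(e_{\eta 1}, e_\nu)$ whenever $\eta 0 \preceq \nu$. If no formula has SOP$_1$ then $T$ is \emph{NSOP$_1$}.
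\end{definition}

The following variant has a convenient recursive form. Building such trees by copying goes back to \cite{CR16}.

\begin{definition}
Let $\phi(x,y)$, $\chi(x,z)$ and $\psi(y,z)$ be formulas with parameters. A \emph{$(\phi,\chi,\psi)$-tree} of height $0$ is a single $x$-tuple, its \emph{leaf}. A tree of height $n+1$ consists of a left tree and a right tree, both of height $n$, and a \emph{root} $(b,c)$, such that
\begin{enumerate}
\item $\models \phi(a,b) \wedge \chi(a,c)$ for every leaf $a$ of the right tree;
\item $\models \psi(b,c')$ for every $z$-node $c'$ of the left tree.
\end{enumerate}
Its leaves are those of the two smaller trees. Its \emph{$z$-nodes} are $c$ and the $z$-nodes of the two smaller trees.
\end{definition}

\begin{lemma}\label{lem:tree}
If $T$ is NSOP$_1$ and there are $(\phi,\chi,\psi)$-trees of every finite height, then $\phi \wedge \chi \wedge \psi$ is consistent.
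\end{lemma}
\begin{proof}
Suppose not. Replace the parameters $m$ by variables $w$, and take an obstruction $\rho(w)$ of $\exists xyz(\phi \wedge \chi \wedge \psi)$ that holds of $m$. Put
\[
\Phi(x;yzw) = \phi(x,y,w) \wedge \chi(x,z,w), \qquad
\Psi(yzw, y'z'w') = \psi(y,z',w) \wedge \rho(w) \wedge w = w'.
\]
Then $\Psi$ is inconsistent with $\exists x(\Phi(x;yzw) \wedge \Phi(x;y'z'w'))$.

Index the roots occurring in a tall tree as $(b_\eta, c_\eta)$, with $0$ for left and $1$ for right. Define $f(\emptyset) = \emptyset$, $f(\eta 1) = f(\eta)1$ and $f(\eta 0) = f(\eta)10$, and let $e_\eta = b_{f(\eta)} c_{f(\eta)} m$. A leaf above $f(\eta)1$ satisfies $\Phi(x;e_{\eta'})$ for all $\eta' \preceq \eta$. If $\eta 0 \preceq \nu$ then $f(\eta 1)0 \preceq f(\nu)$, so $\models \Psi(e_{\eta 1}, e_\nu)$. By compactness $\Phi$ has SOP$_1$.
\end{proof}

\section{Weak coheirs}\label{sec:coheirs}
Fix a saturated model $M$.

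\begin{definition}
A \emph{neighbourhood} of $b$, or of $\tp(b/M)$, is the set of tuples from $M$ that satisfy a given tiny subset of $\tp(b/M)$. A formula with arbitrary parameters \emph{accumulates at $b$} if it has a solution in every neighbourhood of $b$. We write $b \ind^w_M a$, and call $\tp(b/Ma)$ a \emph{weak coheir}, if $b$ satisfies every formula over $Ma$ that holds throughout some neighbourhood of $b$.
\end{definition}

Neighbourhoods are non-empty, and the intersection of a tiny family of neighbourhoods of $b$ is again one. The relation $\ind^w_M$ is invariant over $M$ and passes to subtuples on both sides.

\begin{lemma}\label{lem:coheir}
\leavevmode
\begin{enumerate}
\item If a formula $\psi(y)$ over $Ma$ accumulates at $b$, there is $b' \equiv_M b$ with $\models \psi(b')$ and $b' \ind^w_M a$. This applies in particular to $\psi = \top$.
\item If $b \ind^w_M c$ and a formula $\theta(y,z)$ over $M$ fails at $(b,c)$, then $\theta$ has an obstruction $\psi(y,z)$ such that $\psi(y,c)$ accumulates at $b$.
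\end{enumerate}
\end{lemma}
\begin{proof}
(i) The formulas over $Ma$ that hold throughout some neighbourhood of $b$ include $\tp(b/M)$ and are closed under conjunction. Each is consistent with $\psi$. Apply compactness.

(ii) Otherwise, for each obstruction $\psi$ there is a neighbourhood of $b$ containing no solution of $\psi(y,c)$. Then $\theta(y,c)$ holds throughout their intersection, so $\models \theta(b,c)$.
\end{proof}

\begin{definition}
A finite family $(a_i)_{i \in I}$ of tuples is \emph{free} over $M$ if $|I| \leq 1$, or if $I$ has a partition into non-empty sets $I_0, I_1$ that index free families and satisfy $a_{I_0} \ind^w_M a_{I_1}$.
\end{definition}

A free family stays free when its members are replaced by subtuples. If the members of a free family are themselves free families, then their union is free.

\section{Symmetry}\label{sec:symmetry}
In Sections \ref{sec:symmetry} to \ref{sec:transitivity} we assume that $T$ is NSOP$_1$. Types, sets of formulas and free families are over $M$ unless another base is indicated.

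\begin{definition}
Let $p(x)$ and $q(y)$ be types. A set of formulas $\Sigma(x,y)$ is \emph{$(p,q)$-wide} if for every free family $(a_i)_i$ of realisations of $p$ there is $b \models q$ with $\models \Sigma(a_i,b)$ for all $i$. We write $a \ind^K_M b$ if $\tp(ab/M)$ is $(\tp(a/M), \tp(b/M))$-wide. This relation is \emph{Kim-independence}, and we then call $\tp(ab/M)$ an \emph{independent type}.
\end{definition}

Theorem \ref{thm:kim} will justify the name.

\begin{remark}\label{rem:wide}
By compactness, $\Sigma$ is wide exactly when all its finite conjunctions are. Suppose that $\Sigma$ is $(p,q)$-wide. Then so is $\Sigma \cup p \cup q$, and $\Sigma$ stays wide when $p$ and $q$ are extended to more variables. If $\bar a = (a_i)_i$ is a free family in $p$, then
\[
\Sigma^{\bar a}(\bar x, y) = \bigcup_i \Sigma(x_i, y)
\]
is $(\tp(\bar a/M), q)$-wide, because a free family of conjugates of $\bar a$ has a free union.
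\end{remark}

\begin{lemma}\label{lem:key}
Let $\phi(x,y)$, $\chi(x,z)$ and $\psi(y,z)$ be formulas over $M$, where $\chi$ is $(p, \tp(c/M))$-wide. Suppose that for every free family $\bar a$ in $p$ and every neighbourhood $U$ of $\bar a$ there are $\bar a' \in U$ and $b'$ in $M$ with $\models \psi(b',c) \wedge \bigwedge_i \phi(a_i', b')$. Then $\phi \wedge \chi \wedge \psi$ is consistent.
\end{lemma}
\begin{proof}
We build $(\phi,\chi,\psi)$-trees whose leaves form a free family in $p$ and whose $z$-nodes realise $\tp(c/M)$. Let $S$ be such a tree, with leaves $\bar a$ and $z$-nodes $\bar c = (c_j)_j$. For $b'$ in $M$, $\psi(b',c)$ implies $\psi(b',c_j)$ for all $j$. So by hypothesis
\[
\exists y \Big( \bigwedge_j \psi(y,c_j) \wedge \bigwedge_i \phi(x_i,y) \Big)
\]
accumulates at $\bar a$. By Lemma \ref{lem:coheir}(i) it has a solution $\bar a' \equiv_M \bar a$ with $\bar a' \ind^w_M \bar a \bar c$. Let $b'$ witness the quantifier. As $\chi$ is wide, there is $c' \equiv_M c$ with $\models \chi(a_i',c')$ for all $i$.

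Take $S$ as the left tree, an $M$-conjugate of $S$ with leaves $\bar a'$ as the right tree, and $(b',c')$ as the root. This is a taller tree of the required kind. Lemma \ref{lem:tree} applies.
\end{proof}

\begin{proposition}\label{prop:product}
Let $\bar b = (b_j)_j$ be a free family, and for each $j$ let $\Sigma_j(x,y_j)$ be $(p,\tp(b_j/M))$-wide. Then $\bigcup_j \Sigma_j(x,y_j)$ is $(p,\tp(\bar b/M))$-wide. In particular $p(x) \cup \bigcup_j \Sigma_j(x,b_j)$ is consistent.
\end{proposition}
\begin{proof}
By induction it suffices to treat two tuples $b \ind^w_M c$, with wide sets $\Sigma(x,y)$ and $\Gamma(x,z)$. We only need to prove that $p(x) \cup \Sigma(x,b) \cup \Gamma(x,c)$ is consistent. Indeed, this statement for $\tp(\bar a/M)$, $\Sigma^{\bar a}$ and $\Gamma^{\bar a}$, as $\bar a$ ranges over the free families in $p$, says that $\Sigma \cup \Gamma$ is wide.

Suppose the set is inconsistent. Then there are finite conjunctions $\phi$ from $p \cup \Sigma$ and $\chi$ from $\Gamma$ such that $\exists x(\phi \wedge \chi)$ fails at $(b,c)$. Take an obstruction $\psi$ as in Lemma \ref{lem:coheir}(ii). We verify the hypothesis of Lemma \ref{lem:key}, which gives a contradiction.

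Let $\bar a$ be free in $p$ and let $U$ be defined by a tiny $\pi \subseteq \tp(\bar a/M)$. Since $\phi$ is wide, $\pi(\bar x) \cup \{\phi(x_i,b)\}_i$ is consistent. This property of $b$ is expressed by a tiny subset of $\tp(b/M)$, so it is shared by some $b'$ in $M$ with $\models \psi(b',c)$. Saturation provides $\bar a'$.
\end{proof}

\begin{theorem}[Symmetry]\label{thm:symmetry}
A set of formulas is $(p,q)$-wide if and only if it is $(q,p)$-wide when the roles of the variables are exchanged. In particular $a \ind^K_M b$ if and only if $b \ind^K_M a$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:product} to free families in $q$.
\end{proof}

\begin{corollary}\label{cor:basic}
Kim-independence is invariant, passes to subtuples on both sides, and satisfies $a \ind^K_M M$. It holds of $a,b$ if it holds of all their finite subtuples. It has strong finite character: if $a \ind^K_M b$ fails, then some formula in $\tp(a/Mb)$ has no solution independent from $b$.
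\end{corollary}
\begin{proof}
The first two sentences follow from the definition, Remark \ref{rem:wide} and symmetry. If $a \ind^K_M b$ fails then, by symmetry and compactness, some formula of $\tp(ab/M)$ is inconsistent along a free family in $\tp(b/M)$. No independent type extending $\tp(b/M)$ contains that formula.
\end{proof}

\section{Extension}\label{sec:extension}
We now show that wide sets extend to independent types. Let $\Theta_{p,q}(x,y)$ be the set of formulas over $M$ that have no $(p,q)$-wide obstruction. It contains $p \cup q$.

\begin{proposition}[Type-definability]\label{prop:closed}
We have $\models \Theta_{p,q}(a,b)$ if and only if $a \models p$, $b \models q$ and $a \ind^K_M b$.
\end{proposition}
\begin{proof}
If such an independent pair fails a formula, then it satisfies an obstruction of that formula, and this obstruction is wide. This proves one direction.

Conversely, let $r = \tp(ab/M)$ contain $\Theta_{p,q}$ and let $\bar b = (b_i)_{i<n}$ be free in $q$. We prove by induction on $k \leq n$ that for all $(p,q)$-wide formulas $\psi_k, \ldots, \psi_{n-1}$ the set
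\[
p(x) \cup \bigcup_{i<k} r(x,b_i) \cup \{\psi_i(x,b_i) : k \leq i < n\}
\]
is consistent. The case $k=0$ is Proposition \ref{prop:product}. The case $k=n$ gives $a \ind^K_M b$ by symmetry.

For the inductive step put $\Delta = p(x) \cup \bigcup_{i<k} r(x,b_i) \cup \{\psi_i(x,b_i) : i>k\}$, and suppose that $\Delta \cup r(x,b_k)$ is inconsistent. By compactness and Fact \ref{fact:basic}(i) there are a finite conjunction $\delta(x,\bar b)$ from $\Delta$ and $\gamma \in \tp(\bar b/M)$ such that
\[
\theta(x,y_k) = \exists (y_i)_{i \neq k} \, (\gamma(\bar y) \wedge \delta(x,\bar y))
\]
is inconsistent with $r(x,y_k)$. Hence $\theta \notin \Theta_{p,q}$, so $\theta$ has a wide obstruction $\psi_k$. But $\Delta$ implies $\theta(x,b_k)$. So $\Delta \cup \{\psi_k(x,b_k)\}$ is inconsistent, contrary to the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:w-implies-k}
If $b \ind^w_M a$ then $a \ind^K_M b$.
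\end{corollary}
\begin{proof}
Let $p = \tp(a/M)$ and $q = \tp(b/M)$. If $\theta$ fails at $(a,b)$, take an obstruction $\psi$ such that $\psi(a,y)$ accumulates at $b$. For any realisations $a_i$ of $p$, the set $q(y) \cup \{\psi(a_i,y)\}_i$ is finitely satisfiable in $M$. So $\psi$ is wide and $\theta \notin \Theta_{p,q}$.
\end{proof}

It remains to see that every wide formula is consistent with $\Theta_{p,q}$. For this we test formulas along sequences inside $M$. Reflecting Kim-independence to small parts of the base is an idea from \cite{KRS19}. In the next definition and the three lemmas that follow it, $q(y)$ is a type in finitely many variables.

\begin{definition}
Let $D \subseteq \MM$ be tiny. A tiny $C \subseteq M$ is \emph{$D$-closed} if every formula over $CD$ with a solution in $M$ has a solution in $C$. A \emph{$D$-approximation} of $q$ is a sequence $(b_i)_{i<|T|^+}$ for which there is an increasing sequence of $D$-closed sets $C_i$ such that $b_i$ realises $q|_{C_i}$ and lies in $C_{i+1}$.
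\end{definition}

Every tiny subset of $M$ is contained in a $D$-closed set. Every $D$-closed set contains $D \cap M$, and the union of a countable chain of $D$-closed sets is $D$-closed.

\begin{lemma}\label{lem:finite}
Suppose that $\phi(x,y)$ is inconsistent along a free family $\bar d$ in $q$, and that $D$ contains $\bar d$ and the parameters of $\phi$. Then $\phi$ is inconsistent along every infinite subsequence of a $D$-approximation of $q$.
\end{lemma}
\begin{proof}
Suppose that $\models \phi(a,b_{i_n})$ for $i_0 < i_1 < \ldots$, and let $C = \bigcup_n C_{i_n}$. Call a formula $\alpha$ over $C$ \emph{universal for $(e,f)$} if for any finitely many $C$-conjugates $e_j$ of $e$ there is $f' \equiv_C f$ with $\models \alpha(e_j,f')$ for all $j$. This holds whenever $\tp(f/C) \cup \{\alpha(e,y)\}$ is finitely satisfiable in $C$.

For a subfamily $f$ of $\bar d$, let $\phi_f$ be the conjunction of the formulas $\phi(x,y_k)$ over the indices $k$ of $f$. We show, following the recursive decomposition of $\bar d$, that $\phi_f$ is universal for $(a,f)$. For $f = \bar d$ this contradicts the hypothesis. For a single member of $\bar d$ it holds because $q|_C \cup \{\phi(a,y)\}$ is finitely satisfied by the $b_{i_n}$.

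Suppose it holds for $f$ and $g$, where $f \ind^w_M g$, but not for $fg$. Then there are a finite tuple $\bar a$ of $C$-conjugates of $a$ and $\rho \in \tp(\bar a/C)$ such that, for
\[
\alpha(\bar x,y) = \rho(\bar x) \wedge \bigwedge_j \phi_f(x_j,y), \qquad \beta(\bar x,z) = \bigwedge_j \phi_g(x_j,z),
\]
the formula $\exists \bar x(\alpha \wedge \beta)$ fails at $(f,g)$. Here $y$ and $z$ match $f$ and $g$. Take an obstruction $\psi(y,z)$ such that $\psi(y,g)$ accumulates at $f$. It has parameters in $C$. As $C$ is $D$-closed, $\tp(f/C) \cup \{\psi(y,g)\}$ is finitely satisfiable in $C$. Thus $\psi$ is universal for $(g,f)$. Also $\alpha$ is universal for $(\bar a,f)$ and $\beta$ for $(\bar a,g)$.

Let $S$ be an $(\alpha,\beta,\psi)$-tree whose leaves are $C$-conjugates of $\bar a$ and whose $z$-nodes are $C$-conjugates of $g$. Choose $f_0 \equiv_C f$ related by $\psi$ to all its $z$-nodes. Choose $f_1 \equiv_C f$ and $g_1 \equiv_C g$ related by $\alpha$ and $\beta$ respectively to all its leaves. Let $\sigma$ be an automorphism over $C$ with $\sigma(f_1) = f_0$. With left tree $S$, right tree $\sigma(S)$ and root $(f_0,\sigma(g_1))$ we obtain a taller tree of the same kind. This contradicts Lemma \ref{lem:tree}.
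\end{proof}

\begin{lemma}\label{lem:hit}
Let $\theta$ be a finite conjunction from $\Theta_{p,q}$. There are tiny sets $D$ and $\pi \subseteq p$ such that, for every $a \models \pi$ and every $D$-approximation $(b_i)_i$ of $q$, we have $\models \theta(a,b_i)$ for some $i$.
\end{lemma}
\begin{proof}
Let $\psi$ be an obstruction of one of the conjuncts. It is not wide, so by symmetry there is $\rho_\psi \in p$ such that $\rho_\psi \wedge \psi$ is inconsistent along some free family in $q$. Let $\pi$ consist of the $\rho_\psi$, and let $D$ contain all these families and all parameters involved. By Lemma \ref{lem:finite}, each $\psi(a,y)$ holds of $b_i$ for only finitely many $i$. There are at most $|T|$ formulas $\psi$, so for some $i$ none of them holds.
\end{proof}

Let $F$ be the filter generated by the neighbourhoods of $q$, and let $F^n$ be its $n$-th Fubini power. Thus $X \in F^n$ means that $(b_1,\ldots,b_n) \in X$ for $F$-almost all $b_1$, for $F$-almost all $b_2$, and so on, with the quantifiers in this order. Each $F^n$ is a proper filter closed under tiny intersections.

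\begin{lemma}\label{lem:fubini}
If $\phi(x,y)$ is $(p,q)$-wide, then it is consistent along $F^n$-almost every $n$-tuple.
\end{lemma}
\begin{proof}
We use induction on $n$, for all $p$ and $\phi$ at once. The case $n=0$ is trivial. Suppose the statement fails for $n+1$, and write $\phi'(x,\bar y) = \bigwedge_{k=1}^n \phi(x,y_k)$. Then $\exists x(\phi'(x,\bar y) \wedge \phi(x,z))$ has an obstruction $\psi(\bar y,z)$ whose set of solutions meets every member of $F^{n+1}$.

Let $c \models q$. If $\bar b$ is in $M$ and $\psi(\bar b,c)$ fails, then $\psi(\bar b,z)$ fails throughout a neighbourhood of $c$. Hence the set $Y$ of $\bar b$ in $M$ with $\models \psi(\bar b,c)$ meets every member of $F^n$.

Let $\bar a$ be free in $p$ and let $\pi \subseteq \tp(\bar a/M)$ be tiny. Apply the induction hypothesis to the finite conjunctions from $\pi \cup \{\phi\}^{\bar a}$. It shows that $\pi(\bar x) \cup \{\phi'(x_i,\bar b)\}_i$ is consistent for $F^n$-almost all $\bar b$, and so for some $\bar b \in Y$. That set is realised in $M$. Now Lemma \ref{lem:key} says that $\phi'(x,\bar y) \wedge \phi(x,z) \wedge \psi(\bar y,z)$ is consistent, a contradiction.
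\end{proof}

\begin{theorem}[Extension]\label{thm:extension}
For arbitrary types $p$ and $q$, every $(p,q)$-wide set is contained in an independent type extending $p \cup q$. In particular, if $a \ind^K_M b$ then for every $c$ there is $a' \equiv_{Mb} a$ with $a' \ind^K_M bc$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:closed} and compactness it suffices to show that a wide formula $\phi$ is consistent with any finite conjunction $\theta$ from $\Theta_{p,q}$. Unused variables of $q$ do not affect wideness, so we may assume that $y$ is finite. Take $D$ and $\pi$ from Lemma \ref{lem:hit}. For $n<\omega$ and a finite conjunction $\rho$ from $\pi$, let $X_{n,\rho}$ be the set of $n$-tuples from $M$ along which $\rho \wedge \phi$ is consistent. By Lemma \ref{lem:fubini}, $X_{n,\rho} \in F^n$.

Recursively choose a $D$-approximation $(b_i)_i$ so that, for $k \leq n$ and $i_1 < \ldots < i_k$, the section of $X_{n,\rho}$ at $(b_{i_1},\ldots,b_{i_k})$ belongs to $F^{n-k}$. At each stage the requirements on $b_i$ amount to a tiny family of members of $F$, so this is possible. Taking $k=n$, we see that some $a \models \pi$ satisfies $\phi(a,b_i)$ for all $i$. For some $i$ we also have $\models \theta(a,b_i)$.

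For the last statement, $\tp(ab/M)$ is $(\tp(a/M),\tp(bc/M))$-wide.
\end{proof}

\begin{corollary}[Weak independence theorem]\label{cor:weak-it}
Suppose that $a_1 \equiv_M a_2$, $a_1 \ind^K_M b$, $a_2 \ind^K_M c$ and $b \ind^w_M c$. Then there is $a$ with $a \equiv_{Mb} a_1$, $a \equiv_{Mc} a_2$ and $a \ind^K_M bc$.
\end{corollary}
\begin{proof}
Combine Proposition \ref{prop:product} and Theorem \ref{thm:extension}.
\end{proof}

\section{Independence theorem}\label{sec:it}
A \emph{triangle} is a triple of independent types $r_1(x,y)$, $r_2(x,z)$, $r_3(y,z)$ that agree on their common variables. We write $p(x)$, $q(y)$ and $t(z)$ for their restrictions.

\begin{lemma}\label{lem:triangle}
The union of a triangle is consistent.
\end{lemma}
\begin{proof}
Fix $\phi \in r_1$, $\chi \in r_2$ and $\psi \in r_3$. By Lemma \ref{lem:tree} it suffices to build $(\phi,\chi,\psi)$-trees of every height. We require that the leaves $\bar a$ form a free family in $p$, that the $z$-nodes $\bar c$ form a free family in $t$, and that $\bar a \ind^K_M \bar c$. Height $0$ is clear. Let $S$ be such a tree.

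\emph{Step 1.} The set $r_2^{\bar a}$ is wide, so it extends to an independent type containing $\tp(\bar a/M)$. Apply Corollary \ref{cor:weak-it} to this type and $\tp(\bar a \bar c/M)$. After an automorphism we obtain $c^+$ such that
\[
c^+ \ind^w_M \bar c, \qquad \bar a \ind^K_M \bar c c^+, \qquad \models r_2(a_i,c^+) \text{ for all } i.
\]

\emph{Step 2.} Choose $\bar c' c' \equiv_M \bar c c^+$ with $\bar c' c' \ind^w_M \bar c$. Some conjugate of $\bar a$ is $\ind^w_M$-independent from $\bar c$, and it is Kim-independent from $\bar c$ by Corollary \ref{cor:w-implies-k}. So Corollary \ref{cor:weak-it} gives $\bar a'$ such that, writing $e = \bar c \bar c' c'$,
\[
\bar a' \bar c' c' \equiv_M \bar a \bar c c^+, \qquad \bar a' \ind^w_M \bar c, \qquad \bar a' \ind^K_M e.
\]

\emph{Step 3.} By extension there is $\bar a^* \equiv_{M \bar c} \bar a$ with $\bar a^* \ind^K_M e$. Use Corollary \ref{cor:weak-it} to amalgamate $\tp(e \bar a^*/M)$ and $\tp(e \bar a'/M)$ over a $\ind^w_M$-independent pair of conjugates of $\bar a$. After an automorphism this gives $\bar a''$ with
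\[
\bar a'' \equiv_{M \bar c} \bar a, \qquad \bar a'' \ind^w_M \bar a', \qquad e \ind^K_M \bar a'' \bar a'.
\]

\emph{Step 4.} Since $\bar a' \ind^w_M \bar c$, the union of the families $\bar a'$ and $\bar c$ is free. By symmetry and Proposition \ref{prop:product} there is $b'$ with $\models r_1(a_i',b')$ and $\models r_3(b',c_j)$ for all $i$ and $j$.

As left tree take an $M$-conjugate of $S$ with leaves $\bar a''$ and $z$-nodes $\bar c$. As right tree take one with leaves $\bar a'$ and $z$-nodes $\bar c'$. Let $(b',c')$ be the root. The new leaves $\bar a'' \bar a'$ and the new $z$-nodes $e$ form free families, and they are independent by Step 3.
\end{proof}

In full first-order logic the following strengthened form of the independence theorem is due to Kruckman and Ramsey \cite{KrR18}.

\begin{theorem}[Strong independence theorem]\label{thm:it}
Suppose that $a_1 \equiv_M a_2$, $a_1 \ind^K_M b$, $a_2 \ind^K_M c$ and $b \ind^K_M c$. Then some $a$ satisfies $a \equiv_{Mb} a_1$ and $a \equiv_{Mc} a_2$, as well as
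\[
a \ind^K_M bc, \qquad b \ind^K_M ac, \qquad c \ind^K_M ab.
\]
\end{theorem}
\begin{proof}
We prove the following by induction on $k \leq 3$. For any triangle and any $k$ of its three variables, there is a realisation in which each of the $k$ corresponding tuples is independent from the other two. The case $k=0$ is Lemma \ref{lem:triangle}, and the case $k=3$ is the theorem.

For the inductive step we may assume by symmetry that the chosen variables are $x$ and those in a set $V \subseteq \{y,z\}$ of size $k$. Let $\Delta(x;yz)$ be $r_1 \cup r_2 \cup r_3$, together with $\Theta_{q,r_2}(y;xz)$ if $y \in V$ and $\Theta_{t,r_1}(z;xy)$ if $z \in V$. By Theorem \ref{thm:extension} it suffices to show that $\Delta$ is $(p,r_3)$-wide.

Let $\bar a$ be free in $p$. Extend $r_1^{\bar a}$ and $r_2^{\bar a}$ to independent types containing $\tp(\bar a/M)$. With $r_3$ they form a triangle. Let $(\bar a,b',c')$ be a realisation given by the induction hypothesis for $V$. By monotonicity and Proposition \ref{prop:closed}, $\models \Delta(a_i;b'c')$ for all $i$.
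\end{proof}

Define \emph{independent families} in the same way as free families, with $\ind^K$ in place of $\ind^w$. A sequence is \emph{$\ind^K_M$-independent} if $b_i \ind^K_M b_{<i}$ for all $i$. It is \emph{$\ind^K_M$-Morley} if it is also infinite and $M$-indiscernible. By extension and extraction, every type has a $\ind^K_M$-Morley sequence.

\begin{corollary}\label{cor:along}
\leavevmode
\begin{enumerate}
\item If $a \ind^K_M b$ then $\tp(ab/M)$ is consistent along every independent family, and every $\ind^K_M$-independent sequence, of realisations of $\tp(b/M)$.
\item If $b \equiv_M b'$ then $b \equivls_M b'$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) For a finite family, induction and Theorem \ref{thm:it} give a realisation that is moreover independent from the whole family. For sequences use compactness.

(ii) Take $c \equiv_M b$ with $c \ind^K_M bb'$. The proof of (i) gives independent sequences of any finite length in which all increasing pairs realise $\tp(bc/M)$. By compactness and extraction, $b$ and $c$ lie on an $M$-indiscernible sequence. So do $b'$ and $c$.
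\end{proof}

\section{Transitivity and Kim's lemma}\label{sec:transitivity}
As in \cite{KR21}, we deduce transitivity from a lifting lemma, and Kim's lemma from transitivity and local character. Write $M \ll N$ if $M \subseteq N$ and $N$ is $(|M|+|T|)^+$-saturated.

\begin{lemma}[Lifting]\label{lem:lifting}
Let $M \ll N$, $a \ind^K_M N$ and $b \ind^K_M N$. Let $s(x,y)$ be an independent type over $M$ extending $\tp(a/M)$ and $\tp(b/M)$. Then there are $a' \equiv_N a$ and $b' \equiv_N b$ with $a'b' \models s$, $a' \ind^K_N b'$ and $a'b' \ind^K_M N$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:closed}, finite character and compactness, we may assume that $a$ and $b$ are finite. Let $p = \tp(a/N)$ and $q = \tp(b/N)$. For the same reason it suffices to satisfy a finite conjunction $\theta$ from $\Theta_{p,q}$, computed over $N$, together with the type-definable condition
\begin{equation}\label{eq:lift}
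xy \models s \quad \text{and} \quad xy \ind^K_M E,
\end{equation}
where $E \subseteq N$ is tiny. Take $D$ and $\pi$ from Lemma \ref{lem:hit} over $N$, and enlarge $E$ to contain the parameters of $\pi$. As $M \ll N$, there is a $D$-approximation $(b_i)_i$ of $q$ in $N$ with $b_i \equiv_{MEb_{<i}} b$ for all $i$. Then $b_i \ind^K_M Eb_{<i}$.

We claim that there is $a' \equiv_{ME} a$ such that every $a'b_i$ satisfies \eqref{eq:lift}. This suffices, since $a' \models \pi$ and hence $\models \theta(a',b_i)$ for some $i$. By compactness we only need to treat finitely many indices, which we relabel as $0,1,\ldots$

Suppose $a' \equiv_{ME} a$ works for all $i<k$ and $a' \ind^K_M Eb_{<k}$. For $k=0$ we can take $a'=a$. Theorem \ref{thm:it} gives $a'' \equiv_{MEb_{<k}} a'$ with $a''b_k \models s$, $a'' \ind^K_M Eb_{\leq k}$ and $a''b_k \ind^K_M Eb_{<k}$. This completes the induction.
\end{proof}

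\begin{theorem}[Transitivity]\label{thm:transitivity}
If $M \subseteq N$, $b \ind^K_M N$ and $b \ind^K_N c$, then $b \ind^K_M Nc$.
\end{theorem}
\begin{proof}
First suppose that $M \ll N$. Consider a free family over $M$ in $\tp(b/M)$. By induction along its decomposition, Corollary \ref{cor:w-implies-k} and Lemma \ref{lem:lifting} produce an $M$-conjugate $\bar b$ such that $\bar b \ind^K_M N$ and $\bar b$ is an independent family over $N$ in $\tp(b/N)$. By Corollary \ref{cor:along}(i) there is $c'$ with $b_i c' \equiv_N bc$ for all $i$. Thus $b_i N c' \equiv_M bNc$ for all $i$, as required.

In general take $N' \gg N$. Let $\Gamma(w,y)$ be the set of formulas over $M$ that says $w \equiv_M N'$, $y \equiv_M b$ and $w \ind^K_M y$. By extension over $M$, for any family of $N$-conjugates of $N'$ there is a realisation of $\tp(b/N)$ independent from the family over $M$. So $\Gamma$ is $(\tp(N'/N),\tp(b/N))$-wide over $N$. Theorem \ref{thm:extension} gives $b' \equiv_N b$ with $b' \ind^K_M N'$ and $b' \ind^K_N N'$.

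Choose $c' \equiv_N c$ with $c' \ind^K_N N'$. By Lemma \ref{lem:lifting} we may arrange that also $b'c' \equiv_N bc$ and $b' \ind^K_{N'} c'$. The first case gives $b' \ind^K_M N'c'$, whence $b \ind^K_M Nc$.
\end{proof}

The next argument is Simon's proof from \cite[Section 3.1]{KRS19}.

\begin{proposition}[Local character]\label{prop:local}
Let $\lambda > |T|+|a|$ be regular, and let $(A_i)_{i<\lambda}$ be a continuous increasing sequence of sets of size less than $\lambda$, with union $A$. There is a club of $i$ for which $a \ind^K_{A_i} A$ holds whenever $A_i$ is a saturated model.
\end{proposition}
\begin{proof}
For a club of $i$, every formula over $A_i a$ with a solution in $A$ has a solution in $A_i$. Such a solution also works for all $A_i$-conjugates of $a$. So $\tp(Aa/A_i)$ is consistent along every family of conjugates of $a$.
\end{proof}

By a \emph{tower} we mean a continuous increasing sequence $(M_i)_{i<\lambda}$ of models of size less than $\lambda$, where $\lambda > |T|^+$ is regular and $M_i$ is saturated for all non-limit $i$. Then $M_i$ is also saturated when $i$ has cofinality $|T|^+$. So for finite $a$, Proposition \ref{prop:local} gives $i$ with $a \ind^K_{M_i} \bigcup_j M_j$. By Fact \ref{fact:basic}(iv) we can build towers of length $(2^\mu)^+$ for any $\mu \geq |T|$, adding $2^\mu$ prescribed elements at each step.

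\begin{lemma}\label{lem:tower}
Let $(M_i)_i$ be a tower with $M \subseteq M_0$. Suppose that $b_i$ lies in $M_{i+1}$ and $b_i \ind^K_M M_i$ for all $i$. Then for every finite $a$ there is $i$ with $a \ind^K_M b_i$.
\end{lemma}
\begin{proof}
Local character gives $i$ with $a \ind^K_{M_i} b_i$. By symmetry and transitivity $b_i \ind^K_M M_i a$.
\end{proof}

\begin{theorem}[Kim's lemma]\label{thm:kim}
Let $(b_i)_i$ be a $\ind^K_M$-Morley sequence. A set of formulas $\Sigma(x,y)$ over $M$ is consistent along it if and only if there is $a \ind^K_M b_0$ with $\models \Sigma(a,b_0)$.
\end{theorem}
\begin{proof}
One direction is Corollary \ref{cor:along}(i). For the other, stretching and extraction give $a$ such that $\models \Sigma(a,b_0)$ and the sequence is $Ma$-indiscernible. Stretch it over $Ma$ to length $(2^{|T|+|Mb_0|})^+$. Using extension, recursively choose a tower $(M_i)_i$ above $M$ and tuples $b_i'$ in $M_{i+1}$ with $b'_{\leq i} \equiv_M b_{\leq i}$ and $b_i' \ind^K_M M_i$. After moving the tower we may assume that $b_i' = b_i$. By Lemma \ref{lem:tower} and indiscernibility, each finite subtuple of $a$ is independent from $b_0$. Hence so is $a$.
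\end{proof}

\begin{remark}\label{rem:agree}
Write $\ind^d$ for non-dividing. By Theorem \ref{thm:kim}, $a \ind^d_M b$ implies $a \ind^K_M b$. In a thick theory, a Morley sequence in a global $M$-Lascar-invariant type satisfies $b_i \ind^d_M b_{<i}$ \cite[Proposition 3.13]{DK22}, so it is $\ind^K_M$-Morley. Therefore our relation is the Kim-independence of \cite{DK22} in that case.
\end{remark}

\section{Kim-Pillay style theorem}\label{sec:kp}
In this section $T$ is arbitrary. Let $\B$ be an automorphism invariant class of models that contains all saturated ones. An \emph{NSOP$_1$-like relation on $\B$} is an invariant relation $a \ind_A b$, defined for $A \in \B$, with the following properties.
\begin{description}
\item[Finite character] $a \ind_A b$ holds as soon as it holds for each finite part of $b$.
\item[Existence] $a \ind_A A$.
\item[Monotonicity] the relation passes to subtuples on both sides.
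\item[Symmetry] $a \ind_A b$ if and only if $b \ind_A a$.
\item[Local character] for each finite $a$ and each tower $(M_i)_i$, some $M_i$ belongs to $\B$ and satisfies $a \ind_{M_i} \bigcup_j M_j$.
\item[Independence theorem] given $a_1 \equivls_A a_2$, $a_1 \ind_A b$, $a_2 \ind_A c$ and $b \ind_A c$, some $a \ind_A bc$ satisfies $a \equiv_{Ab} a_1$ and $a \equiv_{Ac} a_2$.
\item[Extension] given $a \ind_A b$ and $c$, some $a' \equiv_{Ab} a$ satisfies $a' \ind_A bc$.
\item[Transitivity] for $A \subseteq B$ in $\B$, $a \ind_A B$ and $a \ind_B c$ together imply $a \ind_A Bc$.
\end{description}
A relation as in \cite[Theorem 9.1]{DK22} is NSOP$_1$-like on the class of all models.

\begin{theorem}\label{thm:kp}
A positive theory $T$ is NSOP$_1$ if and only if there is an NSOP$_1$-like relation on its $|T|^+$-saturated e.c.\ models. Moreover, if $\ind$ is NSOP$_1$-like on any class $\B$ as above, then $T$ is NSOP$_1$ and $\ind_M = \ind^K_M$ for every saturated $M$.
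\end{theorem}
\begin{proof}
If $T$ is NSOP$_1$, we have shown that $\ind^K$ is NSOP$_1$-like on the saturated models. Now let $\ind$ be NSOP$_1$-like on $\B$.

\textbf{The theory is NSOP$_1$.} Suppose that $\phi(x,y)$ and $\psi$ witness SOP$_1$. Let $\lambda = (2^{|T|})^+$. Choose an infinite $\nu = \nu^\lambda$ that bounds the number of Lascar strong types of finite tuples over sets of size less than $\lambda$. By compactness take a witnessing tree $(e_\eta)_{\eta \in 2^{<\Lambda}}$, where $\Lambda > \nu^+$ is regular and exceeds the corresponding bound for sets of size $\nu$.

We select nodes as in \cite[Lemma 6.6]{DK22}. For $\alpha < \nu^+$, let $N_\alpha$ be a saturated model of size at most $\nu$ containing $N_\beta c_\beta d_\beta$ for all $\beta < \alpha$, and let $\eta = \bigcup_{\beta<\alpha} \eta_\beta$. There are $\gamma < \gamma'$ such that
\[
d_\alpha := e_{\eta 0^\gamma 1} \equivls_{N_\alpha} e_{\eta 0^{\gamma'} 1} =: c_\alpha.
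\]
Put $\eta_\alpha = \eta 0^{\gamma'} 1$. Then $\models \psi(d_\alpha,c_\beta)$ for $\alpha < \beta$, and some $a$ satisfies $\phi(a,c_\alpha)$ for all $\alpha$.

For each $\beta$ there are at most $\nu$ Lascar strong types of finite tuples over subsets of $N_\beta$ of size less than $\lambda$. Choose $f(\beta) < \nu^+$ so that each of these which contains some $c_\alpha$ with $\alpha \geq \beta$ contains one with $\beta \leq \alpha < f(\beta)$. Let $\delta < \nu^+$ have cofinality $\lambda$ and be closed under $f$, and put $N = \bigcup_{\alpha<\delta} N_\alpha$. For every $C \subseteq N$ of size less than $\lambda$ there is then $\alpha < \delta$ with $C \subseteq N_\alpha$ and $c_\alpha \equivls_C c_\delta$.

Since $N$ is saturated, we can build a tower $(M_i)_{i<\lambda}$ inside $N$ such that for each $i$ there is $\alpha < \delta$ with $c_\alpha d_\alpha$ in $M_{i+1}$ and
\[
d_\alpha \equivls_{M_i} c_\alpha \equivls_{M_i} c_\delta.
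\]
Apply local character to $a c_\delta$. For the resulting $i$ and the corresponding $\alpha$ we get $a \ind_{M_i} c_\alpha$ and $d_\alpha \ind_{M_i} c_\delta$. Choose $a_1, a_2$ with $a_1 d_\alpha \equivls_{M_i} a c_\alpha \equivls_{M_i} a_2 c_\delta$. The independence theorem gives a solution of $\phi(x,d_\alpha) \wedge \phi(x,c_\delta)$. This contradicts $\models \psi(d_\alpha,c_\delta)$.

\textbf{The relations agree.} Fix a saturated $M$. By Corollary \ref{cor:along}(ii), $\ind_M$ satisfies the independence theorem for ordinary types. So the proofs of Corollary \ref{cor:along}(i) and Lemma \ref{lem:tower} apply to $\ind$ as well as to $\ind^K$. It suffices to compare the relations on finite tuples $a$ and $b$.

For any tuple $d$, some $M$-conjugate of $b$ is independent from $d$ in both senses. To see this, build a tower $(M_i)_i$ above $M$ and $d_i \equiv_M d$ in $M_{i+1}$ with $d_i \ind_M M_i$. Take $b' \equiv_M b$ with $b' \ind^K_M (d_i)_i$. Then $b' \ind_M d_i$ for some $i$, and we move $d_i$ to $d$.

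We can therefore build another tower $(M_i)_i$ above $M$ and $b_i \equiv_M b$ in $M_{i+1}$, with $b_i$ independent from $M_i$ in both senses. Suppose $a$ and $b$ are independent in one sense. Then there is $a'$ with $a'b_i \equiv_M ab$ for all $i$. For some $i$, $a'$ and $b_i$ are independent in the other sense, and hence so are $a$ and $b$.
\end{proof}

\section{Arbitrary base sets}\label{sec:sets}
In this section $T$ is NSOP$_1$ and satisfies the \emph{existence axiom}: no type over a set $C$ implies a disjunction, possibly infinite, of formulas that divide over $C$. Consequently, for all $a$, $B$ and $C$ there is $a' \equiv_C a$ with $a' \ind^d_C B$.

In every positive theory $\ind^d$ has finite character, monotonicity, base monotonicity and left transitivity \cite{Ben03b, Kam25}. The last means that $a \ind^d_A c$ and $b \ind^d_{Aa} c$ imply $ab \ind^d_A c$. We also use the parallel sequences lemma \cite[Lemma 2.28]{DK22}, which does not assume thickness.

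\begin{fact}\label{fact:parallel}
Let $T$ be NSOP$_1$. Let $(b_n,c_n)_{n<\omega}$ be $A$-indiscernible, with $b_n \equiv_{Ab_{<n}c_{<n}} c_n$ for all $n$. Then a formula over $A$ is consistent along $(b_n)_n$ if and only if it is consistent along $(c_n)_n$.
\end{fact}

\begin{definition}
A \emph{Morley sequence} over $A$ is an infinite $A$-indiscernible sequence with $b_i \ind^d_A b_{<i}$ for all $i$. We write $a \ind^K_A b$ if $\tp(ab/A)$ is consistent along some Morley sequence over $A$ in $\tp(b/A)$.
\end{definition}

By existence and extraction every type has a Morley sequence, so $\ind^d$ implies $\ind^K$. Over saturated models the definition agrees with the earlier one, by Theorem \ref{thm:kim} and Remark \ref{rem:agree}. The pigeonhole principle gives the following.
\begin{itemize}
\item[$(\ast)$] If $I$ is a long Morley sequence over $A$ and $c$ is a tuple, then $c \ind^K_A b$ for some term $b$ of $I$. When $A$ is a saturated model, the same holds for long $\ind^K_A$-Morley sequences.
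\end{itemize}

The next two results adapt the reduction to models in \cite{DKR22}. We use dividing throughout, because forking is not known to have finite character in our setting.

\begin{lemma}\label{lem:good}
For every Morley sequence $I$ over $A$ there is a saturated $M \supseteq A$ such that $M \ind^d_A I$ and $I$ is $\ind^K_M$-Morley.
\end{lemma}
\begin{proof}
We may assume that $I$ has length $\omega$. Let $\mu = |T|+|AI|$. We build a continuous increasing sequence $(A_j)_{j<(2^\mu)^+}$ of sets of size at most $2^\mu$, with $A_0 = A$, such that $I$ is $A_j$-indiscernible and $A_j \ind^d_A I$. Each $A_{j+1}$ will be a saturated model containing a tuple $c_j$ such that $I$ followed by $c_j$ is $A_j$-indiscernible.

Given $A_j$, stretch $I$ over $A_j$ to a long sequence $I^*$ followed by one more term $c$. Then $c \ind^d_A I^*$ and $A_j \ind^d_A I^*c$, so $A_j c \ind^d_A I^*$. Existence over $A_j c$ and left transitivity give a saturated $M' \supseteq A_j c$ of size at most $2^\mu$ with $M' \ind^d_A I^*$. Extract an $M'$-indiscernible sequence from $I^*$ and move it to $I$ over $A_j$. The images of $M'$ and $c$ are $A_{j+1}$ and $c_j$. At limit stages use finite character.

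By Proposition \ref{prop:local} there is $j$ with $A_j$ saturated and $I \ind^K_{A_j} c_j$. By indiscernibility and symmetry, $M = A_j$ works.
\end{proof}

\begin{proposition}\label{prop:kim-sets}
Let $I$ be a Morley sequence over $A$, and let $J = (b_n)_{n<\omega}$ be an $A$-indiscernible sequence in the same type. Suppose that each $\tp(b_{<n},b_n/A)$ is consistent along $I$. Then a set of formulas over $A$ is consistent along $I$ if and only if it is consistent along $J$.
\end{proposition}
\begin{proof}
Take $M$ as in Lemma \ref{lem:good}. Let $\Lambda$ be large enough for extracting sequences of pairs over $M$. Stretch $I$ over $M$ so that $(\ast)$ applies to tuples made of $\Lambda$ terms.

Recursively build a long sequence of \emph{rows} $I_n \equiv_A I$ such that $I_n$ is $AI_{<n}$-indiscernible and the first terms $b_n'$ of the rows form a stretched $A$-conjugate of $J$. At stage $n$, the hypothesis and compactness give a long stretched conjugate of $I$, each term of which continues $b'_{<n}$ correctly. We extract $I_n$ from it over $AI_{<n}$.

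By extraction and stretching we may assume that the sequence of rows is $A$-indiscernible and has length $\Lambda$. As $M \ind^d_A I$, we may further assume that $I_n \equiv_M I$ for all $n$. Using $(\ast)$, choose terms $c_n$ of $I_n$ with $c_n \ind^K_M c_{<n}$. Note that $b_n' \equiv_{Ab'_{<n}c_{<n}} c_n$.

Extract an $M$-indiscernible sequence from $(b_n',c_n)_n$. Its first coordinates form an $A$-conjugate of $J$. Its second coordinates form a $\ind^K_M$-Morley sequence in the same type over $M$ as the terms of $I$. Fact \ref{fact:parallel} and Theorem \ref{thm:kim} finish the proof.
\end{proof}

A Morley sequence taken in reverse order satisfies $b_{<n} \ind^d_A b_n$, by base monotonicity and left transitivity. So Proposition \ref{prop:kim-sets} shows that ``some'' can be replaced by ``every'' in the definition of $\ind^K_A$. It then applies to every $A$-indiscernible $J$ with $b_{<n} \ind^K_A b_n$ for all $n$.

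Subtuples of the terms of a Morley sequence form a Morley sequence. Monotonicity and finite character on both sides follow, and existence and strong finite character are immediate. For extension, let $a \ind^K_A b$, take a long Morley sequence $(b_ic_i)_i$ in $\tp(bc/A)$ and $a'$ with $a'b_i \equiv_A ab$ for all $i$, and apply $(\ast)$. Finally, consecutive blocks of equal finite length in a Morley sequence form a Morley sequence. This gives the \emph{chain condition}: if a Morley sequence $I$ over $A$ is $Aa$-indiscernible, then $a \ind^K_A I$.

\begin{lemma}
If $a \ind^K_A b$ then $b \ind^K_A a$.
\end{lemma}
\begin{proof}
We build a long sequence $(a_i)_i$ with $a_i \equiv_{Ab} a$, $a_{<i} \ind^K_A a_i$ and $a_{<i} \ind^K_A b$. The last condition passes to limits by finite character.

Given $a_{<i}$, take a long Morley sequence $I$ over $A$ that starts with $b$ and is $Aa_{<i}$-indiscernible. Choose $a'$ with $a'c \equiv_A ab$ for all terms $c$ of $I$. By the chain condition and extension we may assume that $a_{<i} \ind^K_A Ia'$. By $(\ast)$ there is a term $c$ with $a_{<i}a' \ind^K_A c$. Let $a_i$ be the image of $a'$ under an automorphism over $Aa_{<i}$ sending $c$ to $b$.

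Extract an $Ab$-indiscernible sequence $J$ from $(a_i)_i$. Then $\tp(ba/A)$ is consistent along $J$, and Proposition \ref{prop:kim-sets} applies.
\end{proof}

\begin{lemma}\label{lem:change}
Suppose that $A \subseteq B$ and $b \ind^K_A B$.
\begin{enumerate}
\item If $c \ind^K_B b$ then $Bc \ind^K_A b$.
\item If $c \ind^K_A b$ then there is $c' \equiv_{Ab} c$ with $c' \ind^K_B b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a tuple $d$, take a long Morley sequence $I$ over $B$ in $\tp(d/B)$ and $b' \equiv_B b$ with $b' \ind^K_A BI$. By $(\ast)$ and an automorphism, some $B$-conjugate of $b$ is independent from $d$ over both $A$ and $B$. Iterating and extracting, we obtain a $B$-indiscernible sequence $J$ in $\tp(b/B)$ that is independent over both bases. So Proposition \ref{prop:kim-sets} applies to $J$ over both.

In (i), $\tp(cb/B)$ is consistent along $J$, and hence so is $\tp(Bc,b/A)$. In (ii), $\tp(cb/A)$ is consistent along $J$, hence along a long Morley sequence over $B$, and we apply $(\ast)$.
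\end{proof}

Part (i) is transitivity. For the independence theorem we descend from saturated models. Fix $A$, and for saturated $M \supseteq A$ put
\[
R_M(a,b) = \{ \tp(a'b'/A) : a' \equiv_M a,\ b' \equiv_M b,\ a' \ind^K_M b' \}.
\]
If $M \ll N$ and $ab \ind^K_M N$, then $R_M(a,b) = R_N(a,b)$ by Lemma \ref{lem:lifting} and transitivity.

\begin{lemma}\label{lem:descent}
The set $R_M(a,b)$ is the same for all saturated $M \supseteq A$ with $M \ind^K_A ab$. Denote it by $R(a,b)$. Then:
\begin{enumerate}
\item if $a \ind^K_A b$ then $\tp(ab/A) \in R(a,b)$;
\item if $a \equivls_A a'$ then $R(a,b) = R(a',b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a Morley sequence $I$ over $A$ starting with $ab$, and $M_0$ as in Lemma \ref{lem:good}. Given $M \ind^K_A ab$, we show that $R_M(a,b) = R_{M_0}(a,b)$. Neither set changes when its model is moved over $Aab$.

Stretch $I$ over $M_0$ to be long, and move $M$ so that $I$ is $M$-indiscernible. Then $I \ind^K_A M$. By Lemma \ref{lem:change}(ii) we can move $M_0$ over $AI$ so that $M_0 \ind^K_M I$. By extension there is $N \gg M, M_0$, of size at most $2^{|T|+|MM_0|}$, with $N \ind^K_M I$. By $(\ast)$ some term $a'b'$ of $I$ also satisfies $N \ind^K_{M_0} a'b'$. Hence
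\[
R_M(a,b) = R_M(a',b') = R_N(a',b') = R_{M_0}(a',b') = R_{M_0}(a,b).
\]

(i) Take a Morley sequence $I$ in $\tp(b/A)$ and $M$ as in Lemma \ref{lem:good}, and stretch $I$ over $M$ to be long. Choose $a'$ with $a'c \equiv_A ab$ for all terms $c$. By extension we may assume that $M \ind^K_A Ia'$. By $(\ast)$, $a' \ind^K_M c$ for some term $c$. So $\tp(ab/A) \in R(a',c) = R(a,b)$.

(ii) Say that $a \sim a'$ if $R(a,c) = R(a',c)$ for all $c$ of the same length as $b$. This is an $A$-invariant equivalence relation, so it suffices to show that it is bounded. Suppose $(a_i)_i$ is a long sequence with $R(a_i,c_{ij}) \neq R(a_j,c_{ij})$ for all $i<j$. Take a saturated $M \supseteq A$ of size at most $2^{|T|+|A|}$, independent over $A$ from all these tuples together. For some $i<j$ we have $a_i \equiv_M a_j$. Then $R_M(a_i,c_{ij}) = R_M(a_j,c_{ij})$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sets}
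Let $T$ be an NSOP$_1$ positive theory with the existence axiom. Over arbitrary sets, $\ind^K$ is invariant and satisfies (strong) finite character, existence, monotonicity, symmetry, extension and transitivity. Proposition \ref{prop:local} and Theorem \ref{thm:kim} hold with no restriction on the bases. If $a_1 \equivls_A a_2$, $a_1 \ind^K_A b$, $a_2 \ind^K_A c$ and $b \ind^K_A c$, then there is $a$ with
\[
a \equivls_{Ab} a_1, \quad a \equivls_{Ac} a_2, \quad a \ind^K_A bc, \quad b \ind^K_A ac, \quad c \ind^K_A ab.
\]
\end{theorem}
\begin{proof}
The proof of Proposition \ref{prop:local} works unchanged, and Kim's lemma follows from Proposition \ref{prop:kim-sets}, symmetry and $(\ast)$. Only the last statement remains.

We may assume that $b$ and $c$ enumerate saturated models containing $A$. Indeed, extension and symmetry give saturated $B \supseteq Ab$ and $C \supseteq Ac$ with $B \ind^K_A C$. Take a saturated $N \supseteq Ab$ with $a_1 \ind^K_A N$, and then $a_1' \equiv_N a_1$ with $a_1' \ind^K_A NB$. By Corollary \ref{cor:along}(ii), $a_1' \equivls_{Ab} a_1$. Treat $a_2$ likewise. After this reduction the same corollary shows that equality of types over $b$ and over $c$ suffices.

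Take a saturated $M \supseteq A$ with $M \ind^K_A a_1a_2bc$. By Lemma \ref{lem:descent},
\[
\tp(a_1b/A) \in R_M(a_1,b), \quad \tp(a_2c/A) \in R_M(a_1,c), \quad \tp(bc/A) \in R_M(b,c).
\]
So these three types extend to a triangle over $M$ with restrictions $\tp(a_1/M)$, $\tp(b/M)$ and $\tp(c/M)$. Realise it by $(a',b',c')$ as in Theorem \ref{thm:it}. Each of the three tuples is independent from $M$ over $A$. By transitivity each is independent from the other two over $A$. Finally move $b'c'$ to $bc$ over $A$.
\end{proof}

\section{Example}\label{sec:example}
We show that the saturation in Theorem \ref{thm:kp} is needed. The construction builds on the ultrametric example in \cite[Example 4.3]{Ben03b}. We add large distances, so that the bad behaviour occurs over an e.c.\ model with a prescribed amount of saturation.

\begin{theorem}\label{thm:example}
For every regular cardinal $\mu \geq \aleph_0$ there are a stable, NSOP$_1$ positive theory $T$ with $|T| = \mu$ and a $\mu$-saturated e.c.\ model $M$ of $T$ over which no invariant relation satisfies existence, monotonicity, extension and the independence theorem.
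\end{theorem}
\begin{proof}
Let $L = \omega \cup \{\alpha^* : \alpha < \mu\}$, ordered so that $\omega$ is an initial segment and $\alpha^* < \beta^*$ exactly when $\beta < \alpha$. An \emph{$L$-space} is an ultrametric space with distances in $L$. We view it as a structure with a binary relation $d(x,y) = l$ for each $l \in L$. Let $T$ consist of the h-inductive sentences true in all $L$-spaces.

\textbf{Models and types.} Every model of $T$ maps homomorphically into an $L$-space. Indeed, each finite part of its positive diagram is satisfiable in an $L$-space. So it maps into an ultraproduct of $L$-spaces, which has distances in an ultrapower of $L$. Round every distance that lies above some $\alpha^*$ down to the largest such $\alpha^*$.

The remaining non-standard distances lie between $\omega$ and all the $\alpha^*$. Call two points \emph{close} if their distance is below all $\alpha^*$, and divide each class of close points into components of points at finite distance. Pick a base point in each component, and let $o_x$ be the one in the component of $x$. For close $x,y$ in different components, redefine their distance as $\max(d(x,o_x),d(y,o_y))$. After identifying points at distance $0$ we have an $L$-space, and all standard distances are unchanged.

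It follows that e.c.\ models are $L$-spaces. Finite $L$-spaces amalgamate over a common subspace $C$: for new points on different sides put $d(x,y) = \min_{c \in C} \max(d(x,c),d(c,y))$, or $0^*$ if $C$ is empty. By compactness and the above, all $L$-spaces amalgamate. So $T$ has the joint embedding property, types in $\MM$ are determined by distances, and every small $L$-space extending a subspace of $\MM$ embeds in $\MM$ over that subspace.

\textbf{Stability.} The type of a point $a$ over $B$ is determined by choosing, for each $l$, a point of $B$ within distance $l$ of $a$ if there is one. So over a set of infinite size $\lambda = \lambda^\mu$ there are at most $\lambda$ types of finite tuples, and $T$ is stable. Let $\lambda$ be a strong limit cardinal of cofinality greater than $\mu$. An SOP$_1$ tree of height $\lambda$ would give $2^\lambda$ types over a set of size $\lambda = \lambda^\mu$. Hence $T$ is NSOP$_1$.

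\textbf{The base.} Take a $\mu^+$-saturated e.c.\ model $N$ and $o \in N$. Put
\[
G = \{a \in \MM : d(a,o) \in \omega\}, \qquad M = N \setminus G.
\]
For each $\alpha < \mu$ choose $o_\alpha \in N$ with $d(o_\alpha,o) = \alpha^*$, so that $o_\alpha \in M$. Let $B \subseteq M$ have size less than $\mu$. By regularity there is $\alpha$ with $\alpha^* < d(o,b)$ for all $b \in B$. Then $o_\alpha$ has the same type over $B$ as every point of $G$. So every type of a point over $B$ is realised in $M$, and by iteration so is every type of a finite tuple. Thus $M$ is immersed in $\MM$, which makes it an e.c.\ model, and it is $\mu$-saturated.

All points of $G$ realise $\tp(o/M)$. Conversely, a realisation is within distance $\alpha^*$ of $o_\alpha$, and hence of $o$, for every $\alpha$, so it lies in $G$. The type over $M$ of a pair from $G$ is determined by its distance. Any two points of $G$ extend to an infinite sequence with all distances equal, which is $M$-indiscernible. So $G$ is a single Lascar strong type over $M$.

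\textbf{No independence relation.} Suppose that $\ind_M$ has the listed properties. Let $S \subseteq \omega$ be the set of distances of pairs $a \ind_M b$ from $G$. By invariance, every pair from $G$ with distance in $S$ is independent. Given $n$, take $b,c \in G$ at distance $n$. By existence and extension there is $a \in G$ with $a \ind_M bc$. Both $d(a,b)$ and $d(a,c)$ lie in $S$, and one of them is at least $n$. So $S$ is unbounded.

Choose $m<n$ in $S$ and points of $G$ with $d(a_1,b) = d(b,c) = m$ and $d(a_2,c) = n$. The independence theorem gives $a$ with $d(a,b) = m$ and $d(a,c) = n$. This violates the ultrametric inequality.
\end{proof}

Lemma \ref{lem:good} uses the existence axiom over supersets of the base. We do not know whether this can be avoided.

\begin{question}
Let $T$ be an NSOP$_1$ positive theory, not necessarily thick, and suppose that no type over a particular set $A$ forks over $A$. Is there an invariant relation over $A$ with finite character, existence, monotonicity, symmetry, extension and the independence theorem?
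\end{question}

\end{document}
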